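# Removing the Nonlinearities of a Hamiltonian System by Almost Lipschitz Canonical Transformations

Claude

*Autonomous unpublished manuscript*

The resonant terms of a normal form are the nonlinearities that survive smooth changes of coordinates. Warner, Sethna and Sethna [1] observed that, when the linear part is diagonal, transformations with logarithmic singularities eliminate them one order at a time. They also noted that the usual canonical theory of Hamiltonian systems leaves such transformations out. At a hyperbolic point, exact versions of their result are available. The theorem of Grobman and Hartman [2] supplies a linearizing homeomorphism. Bonckaert, Naudot and Yang [3] obtained logarithmic expansions for it, and Kogelbauer and de la Llave [4] obtained convergent ones for contractions. Zhang and Zhang [5] proved, for smooth diffeomorphisms with arbitrary resonances, that the homeomorphism and its inverse can be given any Hölder exponent below one. None of these constructions is required to be canonical. The canonical theory [6, 7] uses differentiable transformations and stops at a normal form, which is in general nonlinear because a Hamiltonian spectrum is always resonant.

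Here we determine exactly which linear parts allow all nonlinearities of a Hamiltonian system to be removed by a *canonical* transformation with Hölder exponent arbitrarily close to one. Among hyperbolic equilibria, Jordan blocks and all but finitely many resonances are harmless. The remaining resonances, which we list, create an obstruction that has no counterpart in [5]. We begin with the simplest of them and state the general rule. We then construct the transformation when the rule permits it, and prove that it can fail to exist in every other case.

## 1. The Three-Wave Resonance: An Example and the General Rule

Write $z=(q,p)\in\mathbb R^n\times\mathbb R^n$, with $\dot q=\partial H/\partial p$ and $\dot p=-\partial H/\partial q$. Consider
$$
H=\lambda_1q_1p_1+\lambda_2q_2p_2+\mu q_3p_3+q_1q_2p_3,\qquad 0<\lambda_1\le\lambda_2,\quad \mu=\lambda_1+\lambda_2 . \tag{1}
$$
The variables $q_1,q_2,p_3$ obey linear equations. Differentiation shows that the other three equations become linear in the variables
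$$
Q_3=q_3-\frac{q_1q_2}{\lambda_1}\ln|q_1|,\qquad P_1=p_1+\frac{q_2p_3}{\lambda_2}\ln|q_2|,\qquad P_2=p_2+\frac{q_1p_3}{\lambda_1}\ln|q_1| .
$$
This transformation is of the kind proposed in [1]. It preserves volume, and it and its inverse are Hölder with every exponent below one. It is not canonical.

A canonical transformation that does the same job is
$$
Q_3=q_3-f,\qquad P_i=p_i+p_3\frac{\partial f}{\partial q_i}\quad(i=1,2),\qquad f=\frac{q_1q_2}{2\lambda_2}\ln\left(|q_1|^{2\lambda_2/\lambda_1}+q_2^2\right).
$$
If $\lambda_1=\lambda_2$, its singularities are no worse than $x\ln|x|$. If $\lambda_1<\lambda_2$, its Hölder exponent is at most $\lambda_1/\lambda_2$, because $\partial f/\partial q_2$ changes by a nonzero multiple of $q_1$ between $q_2=0$ and $q_2=|q_1|^{\lambda_2/\lambda_1}$. We shall see that some loss of this kind is unavoidable.

For maps that need not be differentiable, we define "canonical" by Poincaré's integral invariant. If $P,Q$ are $\alpha$-Hölder paths on $[0,1]$ and $\alpha>1/2$, Young's theorem [8] says that the Riemann sums for $\int P\cdot dQ$ converge, and that
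$$
\left|\int_0^1P\cdot dQ-P(0)\cdot\big(Q(1)-Q(0)\big)\right|\le C\,[P]_\alpha[Q]_\alpha , \tag{2}
$$
where $[\ ]_\alpha$ is the Hölder seminorm. The integral passes to uniform limits with bounded Hölder norms, and it is unchanged by smooth maps that preserve the form $p\cdot dq$.

For $1/2<\alpha\le1$, call a homeomorphism $\Phi$ between neighborhoods of the origin *$\alpha$-canonical* if $\Phi(0)=0$, both $\Phi$ and $\Phi^{-1}$ are $\alpha$-Hölder, and
$$
\oint_{\Phi\circ c}p\cdot dq=\oint_c p\cdot dq
$$
for every closed Lipschitz curve $c$. Let $H=H_2+O(|z|^3)$ with $H_2$ quadratic, and let $\varphi^t$ and $L^t$ be the flows of $H$ and $H_2$. We say that $\Phi$ *linearizes* $H$ if $\varphi^t\circ\Phi=\Phi\circ L^t$ along orbit segments that stay near the origin.

The Hamiltonian $H_2$ is *hyperbolic* if its linear system has no eigenvalue on the imaginary axis. In suitable linear canonical coordinates we then have $H_2=p\cdot Aq$, where the eigenvalues of $A$ have positive real parts.

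Given $0<\lambda_1<\dots<\lambda_r$ with $r\ge2$, put $\mu_j=\lambda_1+\dots+\lambda_j$ and $\mu=\mu_r$. Call the sequence *lacunary* if
$$
\frac{\lambda_j}{\mu_j}+\frac{\lambda_j}{\mu}>1\quad(j=1,\dots,r),\qquad\text{or equivalently}\qquad \beta\equiv\max_j\frac{\mu_j(\mu-\lambda_j)}{\mu\lambda_j}<1 . \tag{3}
$$
A *lacunary resonance* is a relation $\zeta=\zeta_1+\dots+\zeta_r$ among eigenvalues of $A$ for which the numbers $\lambda_j=\operatorname{Re}\zeta_j$ form a lacunary sequence. Our result is the following.

**Theorem.** *These two properties of a quadratic Hamiltonian $H_2$ are equivalent.*

*(a) For every $C^\infty$ Hamiltonian $H=H_2+O(|z|^3)$ and every $\alpha\in(1/2,1)$, some $\alpha$-canonical transformation $\Phi$ linearizes $H$.*

*(b) $H_2$ is hyperbolic and has no lacunary resonance.*

*Under (b), one can also arrange that $H\circ\Phi=H_2$ and $\Phi(z)=z+O(|z|^{2\alpha})$. If $H_2$ is hyperbolic and has a lacunary resonance, some polynomial $H$ has no $\alpha$-canonical linearization for any $\alpha>\sqrt{(1+\beta)/2}$.*

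A lacunary resonance involves at least three different real parts. Thus (a) holds at every hyperbolic equilibrium with one or two degrees of freedom. With three degrees of freedom, the only exceptional spectra are those of (1) with $\lambda_1<\lambda_2$. With four, the inequalities (3) begin to matter. The eigenvalues $(1,2,4,7)$ have property (a) and the eigenvalues $(1,3,5,9)$ do not, although in both cases the last is the sum of the other three.

We fix some notation for the hyperbolic case. The real parts of the eigenvalues of $A$ are called *weights*. Let $V_\lambda$ be the real spectral subspace of weight $\lambda$. We choose coordinates in which these subspaces are orthogonal, and call the components $q_\lambda,p_\lambda\in V_\lambda$ the *block variables*. Write $A=\Lambda+B$, where $\Lambda$ acts as $\lambda$ on $V_\lambda$. Then $\|e^{tB}\|\le C(1+|t|)^{n-1}$. By the real Jordan form, a further change of basis within the blocks makes the symmetric part of $B$ as small as we wish. An asterisk denotes the transpose.

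## 2. Constructing the Transformation

Where should the logarithms go when many resonant terms act at once? We let the flow decide. Following Nelson's scattering proof of Sternberg's theorem [9], we switch off the nonlinearity outside a region and compare two flows over a long time. The logarithm reappears as the time an orbit needs to leave the region. The work lies in choosing the region for each term. The idea of adapting auxiliary power functions to each resonant monomial comes from the finitely smooth theory of Samovol and of Bronstein and Kopanskii (see [10]).

Assume (b), and fix $\alpha\in(1/2,1)$. By a *term* we mean a polynomial that is homogeneous in each block variable. List the weights of its $q$-factors as $\lambda_1\le\dots\le\lambda_r$ and those of its $p$-factors as $\nu_1\le\dots\le\nu_s$. It is *balanced* if $\sum\lambda_i=\sum\nu_k$, and we then write $\mu$ for the common value. Balanced terms are invariant under the canonical maps
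$$
U^t(q,p)=(e^{t\Lambda}q,\,e^{-t\Lambda}p).
$$
A balanced term is *lacunary* if one of its lists is lacunary and the other has a single entry.

The Lie derivative along $L^t$ preserves the space of terms with given lists. Its eigenvalues there have the form $\sum\zeta_i-\sum\zeta_k'$, where $\zeta_i,\zeta'_k$ are eigenvalues of $A$ with real parts $\lambda_i,\nu_k$. It is therefore invertible on unbalanced terms and, by (b), on lacunary terms. Birkhoff normalization removes both kinds up to any given order.

For the remainder we use Theorem 1.2 of [6]. It implies that two smooth Hamiltonian vector fields with the same hyperbolic linear part, which agree at the origin to a sufficiently high order determined by that linear part, are locally conjugate by a $C^2$ canonical map tangent to the identity. We may thus assume that $H=H_2+N$, where $N$ is a finite sum of balanced, nonlacunary terms of degree at least three.

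After a change of basis within the blocks and a rescaling $H(z)\mapsto\varepsilon^{-2}H(\varepsilon z)$, the symmetric part of $B$ and the coefficients of $N$ are at most $\kappa$, a small number chosen below. These linear changes are undone by conjugation at the end. The positive constants $C,c$ in this section do not depend on $\kappa$ or on time.

We first choose the region for a single term $m$ of $N$. Its *variables* are the norms of the block variables that occur in it. Let $w$ be their product, taken with multiplicity. A *gauge* is a product of nonnegative real powers of these variables that is multiplied by $e^t$ under $U^t$. Given finitely many gauges, let $g$ be their maximum. A variable is *active* at a point if it has a positive exponent in a gauge whose value there is positive and at least $g/2$. Let $\gamma$ be the smallest weight of $A$.

*We claim that, after interchanging the roles of $q$ and $p$ if necessary, there are gauges for which*
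$$
w/v\le g^\gamma\ \ \text{for every variable } v,\qquad\quad w\le Cv^2\ \ \text{for every active variable } v, \tag{4}
$$
*throughout the unit box $|q|,|p|\le1$.* All variables and gauges are at most one in this box. There are three cases.

First, suppose that a block variable is repeated. We may assume that it is $q_\lambda$. The single gauge $|q_\lambda|^{1/\lambda}$ works, since $w\le|q_\lambda|^2$ and $w/v\le|q_\lambda|$. In the other two cases
$$
w=x_1\cdots x_r\,y_1\cdots y_s,\qquad x_i=|q_{\lambda_i}|,\quad y_k=|p_{\nu_k}|,
$$
and both lists are strictly increasing.

Second, suppose that $r,s\ge2$. We may assume that $\lambda_1\le\nu_1$. Then $2\lambda_1<\mu$, and $\lambda_1+\nu_k\le\mu$ for every $k$. Define gauges by
$$
g_0^{\lambda_1}=x_1,\qquad g_k^{\lambda_1}=x_2\cdots x_r\,y_k^{(\mu-2\lambda_1)/\nu_k}\quad(k=1,\dots,s).
$$
Put $\eta=\max_k y_k^{1/\nu_k}$, so that $y_1\cdots y_s\le\eta^\mu$. Both $x_1$ and $w/x_1$ are then at most $g^{\lambda_1}$. This gives the first part of (4), and also $w\le g^{2\lambda_1}$. An active $x_i$ satisfies $x_i\ge(g/2)^{\lambda_1}$, so $w\le Cx_i^2$. If $y_k$ is active, comparison of $g_k$ with the other gauges gives $y_k\ge c\eta^{\nu_k}$ and $x_1\le C\eta^{\mu-2\lambda_1}$. Hence
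$$
w\le x_1\eta^\mu\le C\eta^{2(\mu-\lambda_1)}\le C\eta^{2\nu_k}\le Cy_k^2 .
$$

Third, suppose that one list has a single entry. We may assume that $s=1$, and we write $X=x_1\cdots x_r$ and $y=y_1$. Since the term is not lacunary, (3) fails for some $j$. Consequently
$$
\frac{\lambda_i}{\mu_j}+\frac{\lambda_i}{\mu}\le1\qquad(i\le j). \tag{5}
$$
In particular $d_i=1-2\lambda_i/\mu$ is nonnegative for $i\le j$. Define gauges by
$$
g_i^{\lambda_i}=x_i,\qquad \tilde g_i^{\,\lambda_i}=(X/x_i)\,y^{d_i}\qquad(i\le j).
$$
Both $x_i$ and $w/x_i$ are at most $g^{\lambda_i}$. This again gives the first part of (4), and $w\le g^{2\lambda_i}$ for each $i\le j$. If $x_k$ is active through $g_i$ or $\tilde g_i$, then $x_k\ge(g/2)^{\lambda_i}$, so $w\le Cx_k^2$. If $y$ is active through $\tilde g_i$, then $d_i>0$ and
$$
(g/2)^{\lambda_i}\le(X/x_i)\,y^{d_i}\le g^{\mu_j-\lambda_i}y^{d_i}.
$$
Now (5) says precisely that $2\lambda_i-\mu_j\le d_i\mu_j$. Therefore $y\ge cg^{\mu_j}\ge cX$, and $w=Xy\le Cy^2$. This proves (4).

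Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For a term that needs no interchange, let $\hat m=m\prod\chi(g_l)$, the product running over all its gauges. This function is smooth, because each factor is constant near the zeros of its gauge, and it equals $m$ near the origin. Put
$$
m_t=\hat m\circ U^t=m\prod\chi(e^tg_l).
$$
On its support $g\le2e^{-t}$, and a factor can vary only where $g_l\ge e^{-t}$. So the cutoff depends locally on active variables alone. Each derivative in the block with norm $v$ costs at most a factor $C/v$.

It follows that first derivatives of $m_t$ are bounded by $C\kappa w/v$. Second derivatives in two different blocks are bounded by $C\kappa w/(vv')$. A second derivative within one block either falls entirely on $m$ or is bounded by $C\kappa w/v^2$ with $v$ active. By (4), on the unit box and for every real $t$,
$$
|m_t|+|\nabla m_t|\le C\kappa\min\left(|z|^2,e^{-\gamma t}\right),\qquad|\nabla^2m_t|\le C\kappa . \tag{6}
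$$

We next make the system global. For $x\ne0$ define $\rho(x)>0$ by $|\rho^{-\Lambda}x|=1$, and put $\rho(0)=0$. This function is continuous, is smooth away from zero, and satisfies $\rho(e^{t\Lambda}x)=e^t\rho(x)$ and $|x_\lambda|\le\rho(x)^\lambda$. The function $I=\rho(q)\rho(p)$ is invariant under $U^t$.

Split $N=N_++N_-$, where $N_+$ collects the terms that need no interchange, and set
$$
H^0=H_2+\chi(2I)N_-,\qquad W=\chi(2I)\sum_{m\text{ in }N_+}\hat m,\qquad H^1=H^0+W .
$$
The Hamiltonians $H^0,H^1$ are smooth, and near the origin they equal $H_2+N_-$ and $H_2+N$. Let $\varphi_0^t,\varphi_1^t$ be their flows. Let $G$ stand for either $H^0-H_2$ or $H^1-H_2$, and write $X_G$ for its vector field.

Each term contributes at most $C\kappa\rho(q)^\lambda I^{\mu-\lambda}$ to $|\partial G/\partial p_\lambda|$. If the derivative falls on $m$ or on its gauges, then $p_\lambda$ occurs in $m$, so $\mu\ge\lambda$, while $I\le1$. If it falls on $\chi(2I)$, then $1/2\le I\le1$. Thus $|\partial G/\partial p_\lambda|\le C\kappa\rho(q)^\lambda$, and likewise with $q$ and $p$ exchanged. With $\hat x=\rho^{-\Lambda}x$ we have $d\ln\rho=(\hat x\cdot\rho^{-\Lambda}dx)/(\hat x\cdot\Lambda\hat x)$. Along either flow, therefore,
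$$
\frac{d}{dt}\ln\rho(q)=1+O(\kappa),\qquad\frac{d}{dt}\ln\rho(p)=-1+O(\kappa). \tag{7}
$$
Both flows are complete and preserve the planes $q=0$ and $p=0$. We work off these planes; the final estimates extend to them by continuity.

To apply (6) along an orbit, define
$$
\sigma(t,z)=\min\big\{\max\{t,\ln\rho(q)\},\,-\ln\rho(p)\big\},\qquad Z=U^{-\sigma}z,\qquad\|\xi\|_{t,z}=|U^{-\sigma}\xi| .
$$
If $I\le1$, then $\ln\rho(q)\le\sigma\le-\ln\rho(p)$, so $Z$ lies in the unit box. If $I>1$, then $G$ vanishes near $z$. When $t=0$ and $z$ is in the unit box, $\sigma=0$ and the norm is Euclidean. By (7), $\dot\sigma=1+O(\kappa)$ almost everywhere along a solution $z(t)$.

If $\xi(t)$ solves the variational equation, then $\Xi=U^{-\sigma}\xi$ satisfies
$$
\dot\Xi=\Big[(1-\dot\sigma)\operatorname{diag}(\Lambda,-\Lambda)+\operatorname{diag}(B,-B^*)+DX_{G\circ U^\sigma}(Z)\Big]\Xi .
$$
By (6), the symmetric part of this matrix has norm at most $\delta=C\kappa$. The vector $Z$ obeys the same equation with the last term replaced by $X_{G\circ U^\sigma}(Z)=O(\kappa|Z|)$. Hence $\|\xi\|$ and $|Z|$ change by at most a factor $e^{\delta t}$ over a time $t$, forward or backward.

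Now consider the smooth canonical maps
$$
\Phi_t=\varphi_1^{-t}\circ\varphi_0^t,\qquad\frac{d}{dt}\Phi_t(z)=-D\varphi_1^{-t}(\varphi_0^tz)\,X_W(\varphi_0^tz).
$$
Let $|z|\le1/2$ and $t\ge0$. Along $\varphi_0^tz$ we have $\sigma\ge t/2$ and $|Z|\le e^{\delta t}|z|$. Put $\omega=(1-\alpha)\gamma/4$. A weighted geometric mean of the two gradient bounds in (6) gives
$$
\|X_W\|_{t,\varphi_0^tz}\le C\kappa\,|z|^{2\alpha}e^{(2\delta-2\omega)t}.
$$
We carry this vector back to time zero with $\varphi_1$, and take $\kappa$ so small that $3\delta\le\omega$. As long as $\Phi_t(z)$ is in the unit box, we obtain
$$
\left|\frac{d}{dt}\Phi_t(z)\right|\le C\kappa\,|z|^{2\alpha}e^{-\omega t},\qquad|D\Phi_t(z)|\le e^{2\delta t}. \tag{8}
$$
For small $\kappa$ the total displacement is less than $1/4$. So $\Phi_t(z)$ never leaves the box, and (8) holds for all $t\ge0$. Exchanging the two flows gives the same bounds for $\Phi_t^{-1}$.

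Thus $\Phi_t$ and $\Phi_t^{-1}$ converge uniformly, and their limits are inverse to each other near the origin. The limit $\Phi$ satisfies $\Phi(z)=z+O(|z|^{2\alpha})$. In the identities
$$
\varphi_1^u\circ\Phi_{t+u}=\Phi_t\circ\varphi_0^u,\qquad H^1(\Phi_tz)=H^0(z)+W(\varphi_0^tz)
$$
we let $t\to\infty$ and use (6). This shows that $\Phi$ conjugates the flows and that $H^1\circ\Phi=H^0$. Moreover, (8) implies for all $t,u\ge0$ that
$$
|\Phi_u(z)-\Phi_u(z')|\le e^{2\delta t}|z-z'|+Ce^{-\omega t}.
$$
Choosing $e^{-\omega t}=|z-z'|$ shows that the maps $\Phi_u$ are uniformly Hölder with exponent $1-2\delta/\omega$. The same is true of their inverses.

This removes $N_+$ and leaves the polynomial Hamiltonian $H_2+N_-$. The substitution $H(q,p)\mapsto-H(p,-q)$ is a canonical change followed by time reversal. It replaces $A$ by $A^*$ and interchanges the two lists of every term. The same construction therefore removes $N_-$.

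Take $\kappa$ so small that $(1-2\delta/\omega)^2\ge\alpha$, and compose the two limits with the preliminary $C^2$ transformation. The result and its inverse are $\alpha$-Hölder. On a small ball it is a uniform limit of $C^2$ canonical maps with bounded $\alpha$-Hölder norms, so it preserves $\oint p\cdot dq$. This proves (a), together with the two additional properties stated in the Theorem.

## 3. Finding the Obstruction

Could a better construction also handle the lacunary terms? It cannot. Conservation of the action of thin rectangles forces extra smoothness along the unstable manifold, more than a lacunary resonance allows.

Let $\zeta=\zeta_1+\dots+\zeta_r$ be a lacunary resonance, and abbreviate $V_j=V_{\lambda_j}$. Choose complex eigenvectors $e_j$ with $Ae_j=\zeta_je_j$, and a nonzero complex covector $\ell$ on $V_\mu$ with $\ell A=\zeta\ell$. Choose a real multilinear map $a:V_1\times\dots\times V_r\to V_\mu$ whose complex extension satisfies
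$$
\ell\,a(e_1,\dots,e_r)\ne0 . \tag{9}
$$
A product of suitable real linear forms, times a suitable real vector, will do. We take
$$
H=p\cdot\big(Aq+a(q)\big),
$$
of which (1) with $\lambda_1<\lambda_2$ is the simplest case. The equation for $q$ has the flow
$$
\psi^t(q)=e^{tA}\big(q+b_t(q)\big),\qquad b_t(q)=\int_0^te^{-uA}a(e^{uA}q)\,du .
$$
Here $b_t$ is again multilinear with values in $V_\mu$, and its norm grows at most polynomially in $|t|$. The full flow $\varphi^t$ sends $(q,p)$ to $\big(\psi^t(q),(D\psi^t(q)^*)^{-1}p\big)$, so it preserves $p\cdot dq$.

Suppose that $\Phi$ is an $\alpha$-canonical linearization with $2\alpha^2>1+\beta$. Since $\beta\ge1-\lambda_1/\mu>1/2$, we have $\alpha^2>3/4$ and hence $2\alpha^3>1$. Choose coordinates in which $A$ has positive definite symmetric part, and a small box $|q|,|p|\le\varepsilon$ on which $\Phi$ conjugates the flows.

The backward orbit of $\Phi(q,0)$ tends to the origin. Since $D\psi^{-t}\to0$ as $t\to\infty$, this forces its momentum to vanish, so $\Phi(q,0)=(h(q),0)$. By invariance of domain, $h$ has an inverse $F$ near the origin. This inverse is $\alpha$-Hölder and satisfies
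$$
F(\psi^{-T}x)=e^{-TA}F(x)\qquad(T\ge0). \tag{10}
$$
Write $F_\nu$ for its component in $V_\nu$, and put $\Delta_\xi^2F(x)=F(x+2\xi)-2F(x+\xi)+F(x)$. The symbol $\lesssim$ will mean an inequality up to a constant times a fixed power of $T$.

*We claim that, for every weight $\nu$, every $\lambda\in\{\lambda_1,\dots,\lambda_r,\mu\}$, all small $x\in\mathbb R^n$ and $\xi\in V_\lambda$, and all large $T$,*
$$
|\Delta^2_\xi F_\nu(x)|\lesssim e^{\nu T}\left(e^{-\nu T}+|\xi|e^{-\lambda T}\right)^{2\alpha^2}. \tag{11}
$$

Take any $p\in V_\nu$ with $|p|=T^{-n}e^{-\nu T}$. For large $T$ we then have $|e^{uA^*}p|\le\varepsilon$ for $0\le u\le T$. For $k=0,1,2$ put
$$
q^k=F(x+k\xi),\qquad(Q^k,P^k)=\Phi(q^k,p)=(x+k\xi,0)+O(|p|^\alpha).
$$
The rectangle with successive corners $(q^0,0),(q^0,p),(q^k,p),(q^k,0)$ has action $p\cdot(q^k-q^0)$. We compute the action of its image under $\Phi$.

The side with zero momentum contributes nothing. By (2), each of the two adjacent sides contributes $O(|p|^{2\alpha})$. To the image of the fourth side we apply $\varphi^{-T}$, which does not change its integral. We obtain the image under $\Phi$ of a straight segment, whose length is, by (10),
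$$
d=\big|F(\psi^{-T}(x+k\xi))-F(\psi^{-T}x)\big|\lesssim\big(|\xi|e^{-\lambda T}\big)^\alpha .
$$
By (2), the integral differs by $O(d^{2\alpha})$ from
$$
P^0\cdot D\psi^{-T}(Q^0)^{-1}\big(\psi^{-T}Q^k-\psi^{-T}Q^0\big).
$$
With $b=b_{-T}$, the vector that multiplies $P^0$ is
$$
Q^k-Q^0+\big[b(Q^k)-b(Q^0)-Db(Q^0)(Q^k-Q^0)\big],
$$
because $Db$ vanishes on $V_\mu$. The map $b$ is affine along $V_\lambda$, and $Q^k-Q^0=k\xi+O(|p|^\alpha)$. So the bracket is $\lesssim|p|^\alpha$. Since also $P^0=O(|p|^\alpha)$, equality of the two actions gives
$$
\big|p\cdot(q^k-q^0)-k\,P^0\cdot\xi\big|\lesssim|p|^{2\alpha}+\big(|\xi|e^{-\lambda T}\big)^{2\alpha^2}\qquad(k=1,2).
$$
Subtracting twice the case $k=1$ from the case $k=2$ eliminates the unknown $P^0$. The direction of $p$ is arbitrary, so division by $|p|$ proves (11).

We apply this first with $\lambda=\mu$, and let $T\to\infty$. It shows that $F_\nu$ is affine along $V_\mu$ whenever $\nu<2\alpha^2\mu$. For such $\nu$, the restriction of $F_\nu$ to $V_\mu$ is linear and commutes with $A$, by (10). It therefore vanishes unless $\nu=\mu$. Call the restriction for $\nu=\mu$ the matrix $M$.

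This matrix is invertible. If $Mv=0$ for a small $v\neq0$ in $V_\mu$, then $F(v)$ has only components of weight at least $2\alpha^2\mu$. This gives
$$
|e^{-TA}v|=|h(e^{-TA}F(v))|\lesssim e^{-2\alpha^3\mu T},
$$
which is impossible because $2\alpha^3>1$.

For small $x\in V_1\oplus\dots\oplus V_r$ and $v\in V_\mu$ we can now write $F_\mu(x+v)=F_\mu(x)+M(x)v$, where $M(x)$ is Hölder in $x$ and $M(0)=M$. Equation (10) gives
$$
M(x)-M=e^{TA}\big(M(e^{-TA}x)-M\big)e^{-TA}.
$$
Conjugation by $e^{TA}$ on $V_\mu$ grows at most polynomially, and the middle factor decays exponentially. Hence $M(x)=M$. By (10) again, the scalar function $u(x_1,\dots,x_r)=\ell M^{-1}F_\mu(x)$ satisfies
$$
e^{\zeta T}u(e^{-TA}x)=u(x)-\ell\,b_{-T}(x). \tag{12}
$$

Next we apply (11) with $\nu=\mu$ and $\lambda=\lambda_i$, choosing $T$ by $|\xi|=e^{-(\mu-\lambda_i)T}$. Fix $\beta'$ with $\beta<\beta'<2\alpha^2-1$. We obtain
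$$
|\Delta_\xi^2u(x)|\le C|\xi|^{k_i}\quad(\xi\in V_i),\qquad k_i=\frac{\beta'\mu}{\mu-\lambda_i}. \tag{13}
$$
The definition of $\beta$ in (3) guarantees that $k_i\lambda_i>\mu_i$ for every $i$.

These inequalities let us make $u$ linear in one variable after another. We construct continuous solutions $u_r=u,u_{r-1},\dots,u_0$ of (12), such that $u_j$ is real-linear in each of $x_{j+1},\dots,x_r$ and
$$
|\Delta_\xi^2u_j(x)|\le C|\xi|^{k_i}\,|x_{j+1}|\cdots|x_r|\qquad(\xi\in V_i,\ i\le j).
$$
For $j=r$ this is (13). Given $u_j$, take the second difference of (12) along $\xi\in V_j$. The multilinear term drops out, and
$$
|\Delta^2_\xi u_j(x)|\lesssim e^{\mu T}\,e^{-k_j\lambda_jT}\,e^{-(\mu-\mu_j)T}\longrightarrow0 .
$$
So $u_j$ is affine in $x_j$. The function $u_{j-1}=u_j-u_j|_{x_j=0}$ is linear in $x_j$ and inherits the required bounds. It still satisfies (12), because $b_{-T}$ vanishes when $x_j=0$.

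The last function $u_0$ is multilinear, so (12) for $u_0$ extends to complex arguments. At $x=(e_1,\dots,e_r)$ it reads
$$
u_0(e_1,\dots,e_r)=u_0(e_1,\dots,e_r)+T\,\ell\,a(e_1,\dots,e_r).
$$
This contradicts (9), and proves the last assertion of the Theorem.

It remains to show that (a) fails when $H_2$ is not hyperbolic. Choose $T>0$ so that $L^T$ has the eigenvalue one, and let $V$ be the corresponding generalized eigenspace. It is a symplectic subspace with an invariant symplectic complement. On $V$ the linear vector field is the sum of commuting Hamiltonian matrices $S$ and $R$, with $e^{TS}=1$ and $R$ nilpotent. Choose a Euclidean norm on $V$ for which $S$ is skew and $\|R\|<1/T$, and put $H=H_2+|z_V|^4$.

The system splits, and all fixed points of $\varphi^T$ lie in $V$. There $\varphi^T$ is the time-$T$ map of $K=H_R+|z|^4$, where $H_R$ is the quadratic Hamiltonian of $R$. Near the origin, $X_K$ has a Lipschitz constant $l<1/T$. On a small $T$-periodic solution $\dot z$ has mean zero, so $\max|\dot z|\le Tl\max|\dot z|$, and the solution is constant. At a nonzero critical point of $K$, the number $-4|z|^2$ is an eigenvalue of the Hessian of $H_R$, which is impossible for small $z$.

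The origin is thus an isolated fixed point of $\varphi^T$, but not of $L^T$. No homeomorphism linearizes this $H$, and the proof of the Theorem is complete.

## 4. Concluding Remarks

For Hamiltonian systems satisfying (b), the order-by-order procedure of [1] can be replaced by a single-valued canonical transformation that removes all orders exactly on a full neighborhood of the equilibrium. Can its singularity be made milder still?

The exponent $\alpha=1$ is out of reach even for $H=qp+q^2p^2$. A Lipschitz canonical linearization would carry $H$ to $qp$, because the action around the strip swept out by an arc is the elapsed time times the energy difference of its ends. For small fixed $c>0$, the linear flow takes $(E/c,c)$ to $(c,E/c)$ in the time $T=\ln(c^2/E)$. The images $(q_0,p_0)$ and $(q_1,p_1)$ of these points lie on the curve $qp=J$ with $J+J^2=E$, where $\dot q=(1+2J)q$. Hence
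$$
q_1p_0=Je^{(1+2J)T}=c^2\big(1+2E\ln(1/E)+O(E)\big),
$$
which is not a Lipschitz function of $E$. A logarithm of the kind found in [1] is therefore necessary.

Two quantitative questions remain open. Under (b), our transformation and its domain depend on $\alpha$, and we have not shown that one transformation serves for all $\alpha<1$. At a lacunary resonance, we have not shown that the bound $\sqrt{(1+\beta)/2}$ is the best possible. For the system (1) with eigenvalues $(1,2,3)$ it equals $\sqrt{5/6}$, while the volume-preserving transformation of Section 1 has every exponent below one. The loss is thus caused by the symplectic structure itself.
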